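\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MRT}{Markov Renewal Theorem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{Conditioned self-similar Markov processes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kyprianou, Rivero and Satitkanitkul \cite{KRS} conditioned a real self-similar Markov process to avoid the origin, or to be absorbed there continuously. They assumed that the underlying Markov additive process is non-lattice, has a Cram\'er number, and has finite mean after tilting. We carry out these conditionings in $\RR^d$ for an arbitrary stationary angular process, with no irreducibility, mixing or non-lattice assumption. From almost every direction, the conditioned laws converge in total variation outside a set of levels of finite logarithmic measure. When the mean is infinite, convergence survives outside a set of density zero down to a tail exponent of $1/2$, and examples show that this threshold is sharp. There are no exceptional levels or directions in the non-arithmetic Harris case, nor on the real line when the mean is finite, lattice or not. Finally, for Feller processes we dispense with the leading eigenfunction. The conditioned process still exists, but need not be a Doob transform by a homogeneous function.
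\end{abstract}

\section{Introduction}

Our subject is the conditioning of $\RR^d$-valued self-similar Markov processes (ssMp). These are strong Markov processes $(X,\PP_x)$ for which there is an index $\alpha>0$ such that $(cX_{c^{-\alpha}t})_{t\ge0}$ under $\PP_x$ has law $\PP_{cx}$, for all $c>0$ and $x\ne0$. We describe them through Markov additive processes, which we recall first.

\subsection{Markov additive processes}

Let $S$ be a Borel subset of the unit sphere $\mathbb S^{d-1}$. A \emph{Markov additive process} (MAP) is a strong Markov process $(\xi,\Theta)$ on $\RR\times S$, with Borel laws $\bP_{r,s}$, such that $(r+\xi,\Theta)$ under $\bP_s:=\bP_{0,s}$ has law $\bP_{r,s}$. Its paths are c\`adl\`ag in $\RR\times\mathbb S^{d-1}$ up to a lifetime $\zeta\in(0,\infty]$. We work on the canonical space with its natural filtration $(\cG_t)$. Stopping times, and their $\sigma$-fields, refer to $(\cG_{t+})$. Functions of $(\xi_t,\Theta_t)$ are taken to vanish for $t\ge\zeta$. Put
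\[
\chi(z)=\limsup_{n\to\infty}\frac1n\log\sup_{s\in S}\bE_s[\e^{z\xi_n}],\qquad z\in\RR .
\]
This function is convex by H\"older's inequality. If $S$ is finite and $\Theta$ is irreducible, it is the leading eigenvalue of the matrix exponent.

Suppose that $\theta\neq0$ and a Borel function $v:S\to(0,\infty)$ satisfy
\begin{equation}\label{eigen}
\bE_s[\e^{\theta\xi_t}v(\Theta_t)]=v(s),\qquad s\in S,\ t\ge0 .
\end{equation}
The Esscher transform is then the unkilled MAP with laws
\begin{equation}\label{esscher}
\bP^\circ_s=\e^{\theta\xi_t}\frac{v(\Theta_t)}{v(s)}\,\bP_s\quad\text{on }\cG_t .
\end{equation}
By the strong Markov property, \eqref{esscher} remains valid at a stopping time, on the event that it is finite.

\subsection{Self-similar Markov processes}

Let $\sigma_t=\int_0^{t\wedge\zeta}\e^{\alpha\xi_u}\dd u$, with inverse $\varphi$. The Lamperti--Kiu transform \cite{CPR,ACGZ}
\[
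X_t=\e^{\xi_{\varphi(t)}}\Theta_{\varphi(t)},\qquad t<\tau:=\sigma_\infty,\qquad \PP_x=\bP_{\log|x|,\,x/|x|},
\]
is an ssMp on the cone over $S$, and by an ssMp we always mean a process of this form. At time $\tau$ it is absorbed at the origin or killed. The transform of $\bP^\circ$ is the ssMp given by
\[
\PP^\circ_x(A,\,t<\tau)=\mathbb E_x\Big[\frac{h(X_t)}{h(x)};\,A,\,t<\tau\Big],\qquad h(x)=|x|^\theta v(x/|x|),
\]
for $A\in\mathcal F_t:=\sigma(X_u:u\le t)$.

For $d=1$, it is proved in \cite[Theorems 2.1 and 2.2]{KRS} that $\PP^\circ_x$ is a limit of conditioned laws, provided that the MAP is non-lattice and $\chi'(\theta)$ is finite. This follows results for random walks and L\'evy processes \cite{Asm,BB}; a random walk with infinite tilted mean is treated in \cite{FP}. Tails of exponential functionals for finite $S$ are studied further in \cite{AW,AB}. In higher dimensions, the closest results known to us concern isotropic stable processes in cones \cite{KRS2} and products of random matrices \cite{Kes,AM,GL,CM}. Recurrence assumptions of Harris type also underlie the general theory in \cite{KRSY}.

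These works rest on a renewal theorem, or on other sharp asymptotics, and so need the angular process to forget its starting point. Our observation is that the conditioning needs no such thing. It converges even when the probability of the conditioning event has no regular asymptotic behaviour.

\section{Main results}

Throughout, $(\Lambda_a)_{a\ge1}$ stands for any one of the families
\begin{align*}
\Lambda_a&=\{\sup\nolimits_{t<\tau}|X_t|>a\}\quad\text{or}\quad\Lambda_a=\{\tau>a^\alpha\}&&\text{if }\theta>0,\\
\Lambda_a&=\{\inf\nolimits_{t<\tau}|X_t|<1/a\}&&\text{if }\theta<0 .
\end{align*}
These are the three conditionings of \cite{KRS}. Define
\[
D_n(x,a)=\sup_{A\in\cG_n}\big|\PP_x(A\mid\Lambda_a)-\PP^\circ_x(A)\big|,
\]
with $D_n(x,a)=1$ if $\Lambda_a$ is null. We say that \emph{the conditioning converges from $x$} if $D_n(x,a)\to0$ as $a\to\infty$ for every $n$. By scaling, it is enough to consider $x=s\in S$. For a probability $\pi$ on $S$, we say that it \emph{converges in $\pi$-mean} if $\int D_n(s,a)\pi(\dd s)\to0$ for every $n$.

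The logarithmic measure of a set $E\subset[1,\infty)$ of levels is $\int_E\dd a/a$. The set has logarithmic density zero if $E\cap[1,a]$ has logarithmic measure $o(\log a)$. Our form of Cram\'er's condition is the following.

\begin{itemize}
\item[\bf (A):] Equation \eqref{eigen} holds with $\theta\ne0$ and $0<\inf v\le\sup v<\infty$, and $\chi(\theta/2)<0$.
\end{itemize}

In the setting of \cite{KRS}, this only asks for a Cram\'er number. Indeed, $\chi(\theta/2)=0$ would force $\chi$ to vanish between $0$ and $\theta$, and then $\xi$ is bounded and there is nothing to condition on. We shall see that, under (A) and $\PP^\circ_x$, the process lives forever if $\theta>0$, and reaches the origin continuously in finite time if $\theta<0$. Put
\[
G(u)=\sup_{s\in S}\bP^\circ_s(|\xi_1|>u),\qquad m(y)=1+\int_0^yG(u)\dd u .
\]
For finite $S$ and irreducible $\Theta$, we always have $G(\infty)=0$, and $G\in L^1(0,\infty)$ is equivalent to finiteness of the one-sided derivative $\chi'(\theta)$.

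Call a probability $\pi$ on $S$ \emph{stationary} if $\Theta_1$ has law $\pi$ under $\bP^\circ_\pi$. One exists whenever $S$ is compact and $\Theta$ is Feller under $\bP^\circ$. We do not require it to be unique or ergodic.

\begin{theorem}\label{one}
Assume (A) and $G(\infty)=0$, and let $\pi$ be stationary. There is a constant $C$ such that
\begin{equation}\label{main}
\int_S\pi(\dd s)\int_1^{\e^Y}D_n(s,a)^2\,\frac{\dd a}{a}\le C\,n\,m(Y)^2,\qquad n\ge1,\ Y\ge1 .
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] If $G\in L^1$, then for $\pi$-almost every $s$ the conditioning converges from $s$ outside a set of levels of finite logarithmic measure.
\item[(b)] If $G\in L^2$, then for $\pi$-almost every $s$ it converges from $s$ outside a set of logarithmic density zero.
\item[(c)] If $G(u)=o(u^{-1/2})$, it converges in $\pi$-mean outside a set of logarithmic density zero.
\end{enumerate}
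\end{theorem}

Since $\cG_n$ describes $X$ up to time $\sigma_n$, our mode of convergence implies that of \cite{KRS}. We check in Section \ref{sec:one} that, along any levels for which the conditioning converges from $x$, and uniformly in $A\in\mathcal F_t$,
\begin{align}
\PP_x(A\mid\Lambda_a)&\to\PP^\circ_x(A)&&\text{if }\theta>0,\label{fixed1}\\
\PP_x(A,\,t<\tau_{1/a}\mid\Lambda_a)&\to\PP^\circ_x(A,\,t<\tau)&&\text{if }\theta<0\text{ and }G\in L^1,\label{fixed2}
\end{align}
where $\tau_r=\inf\{t<\tau:|X_t|<r\}$.

One would like Cram\'er's condition alone to give convergence from every point and along all levels. This is false. The exceptional levels, the exceptional directions and the exponent $1/2$ are all needed.

\begin{theorem}\label{sharp}
Let $\Lambda_a=\{\sup|X|>a\}$. Each of the following occurs for some ssMp in $\RR^2$ that satisfies (A) with $h(x)=|x|$, has a Feller MAP with $S$ compact, and has a stationary $\pi$.
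\begin{enumerate}
\item[(a)] $G\in L^1$, but for $\pi$-almost every $s$ the conditioning does not converge from $s$.
\item[(b)] $G\in L^1$, but from some $s$ it does not converge outside any set of logarithmic density zero.
\item[(c)] $G(u)=O(u^{-1/2})$, but for $\pi$-almost every $s$ it does not converge from $s$ outside any set of logarithmic density zero. Nor does it converge in $\pi$-mean outside such a set.
\end{enumerate}
\end{theorem}

Irreducibility removes these obstructions. Let $0=e_0<e_1<\cdots$ be the arrival times of an independent Poisson process of unit rate. The term non-arithmetic is recalled in the Appendix.

\begin{theorem}\label{two}
Assume (A).
\begin{enumerate}
\item[(a)] Suppose that $G\in L^1$ and that, under $\bP^\circ$, the chain $(\Theta_{e_n})$ is aperiodic and positive Harris recurrent and $(\xi_{e_n},\Theta_{e_n})$ is non-arithmetic. Then the conditioning converges from every $x$, and $\PP_x(\Lambda_a)\sim c_0h(x)a^{-|\theta|}$ for a constant $c_0\in(0,\infty)$.
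\item[(b)] If $G\in L^1$, $S$ is finite and $\Theta$ is irreducible, then the conditioning converges from every $x$, whether or not the MAP is lattice.
\item[(c)] Suppose that $\PP_{s'}(\Lambda_{ba})\le b\,\PP_s(\Lambda_a)$ for some $b\ge1$ and all $s,s'\in S$, $a\ge1$. Then $G(\infty)=0$ suffices in Theorem \ref{one}(c). This Harnack inequality holds if $S$ is finite and $\Theta$ is irreducible.
\end{enumerate}
\end{theorem}

Part (b) removes the non-lattice assumption from both main theorems of \cite{KRS}. Part (c) shows that the threshold $1/2$ is absent on the real line.

For infinite $S$, a zero of $\chi$ need not come with an eigenfunction. Our last theorem does without one, under the following assumption.

\begin{itemize}
\item[\bf (B):] $S$ is compact and $\chi(\theta)=0>\chi(\theta/2)$. For some $p>1$ we have $\sup_s\bE_s[\sup_{t\le1}\e^{p\theta\xi_t}]<\infty$. For every continuous $f\ge0$, the function $s\mapsto\bE_s[\e^{\theta\xi_1}f(\Theta_1)]$ is upper semicontinuous.
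\end{itemize}

\begin{theorem}\label{three}
Assume (B). There are a Borel set $S^\circ\subset S$, a probability $\pi$ on $S^\circ$ and an ssMp $\PP^\circ$ on the cone over $S^\circ$, for which $\pi$ is stationary, such that each conditioning converges to $\PP^\circ$ in $\pi$-mean outside a set of logarithmic density zero. This process lives forever if $\theta>0$, and reaches the origin continuously in finite time if $\theta<0$. It need not be the Doob transform of $X$ by any homogeneous function.
\end{theorem}

The proofs of Theorems \ref{one} and \ref{three} bound a squared total variation distance by an entropy increment, and use stationarity to make the increments telescope. This idea comes from the entropy approach to the Liouville property \cite{KV,BDKY}. Here the telescoping is in the level rather than in time. Theorem \ref{three} also uses the variational principle of Donsker and Varadhan \cite{DV}, and the principle that conditioned laws approach an entropy minimiser \cite{CCC}. We do not know whether Theorem \ref{three} holds almost everywhere rather than in mean, and we make no sharpness claim for the conditioning on $\{\tau>a^\alpha\}$.

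\section{Remarks on linear processes and on cones}

Let $M,M_1,M_2,\dots$ be i.i.d.\ invertible matrices, and let $X$ jump from $x$ to $Mx$ at rate $|x|^{-\alpha}$. For $z>0$ we have $\chi(z)=k(z)-1$, where $k(z)=\lim_n({\rm E}\|M_n\cdots M_1\|^z)^{1/n}$. Suppose that $k(\theta)=1>k(\theta/2)$ for some $\theta>0$. If ${\rm E}\|M\|^{p\theta}<\infty$ for some $p>1$, then (B) holds, whatever the support of $M$.

Suppose instead that ${\rm E}[\|M\|^\theta\log^+\|M\|]<\infty$ and that no proper non-zero subspace is almost surely invariant. A classical construction (cf.\ \cite{Kes,GL}) then gives (A). By the Schauder--Tychonoff theorem, the operator
\[
f\mapsto {\rm E}\big[|M^\top u|^\theta f(M^\top u/|M^\top u|)\big]
\]
has an eigenprobability $\nu$ on the sphere. The function $h(x)=\int|\langle x,u\rangle|^\theta\nu(\dd u)$ satisfies ${\rm E}h(Mx)=\lambda h(x)$ for some $\lambda>0$. Its zeros form a proper invariant subspace, so $h(x)\asymp|x|^\theta$, and hence $\lambda=k(\theta)=1$. The upward jumps of $\xi$ under $\bP^\circ$ have tails at most $C\,{\rm E}[\|M\|^\theta;\log\|M\|>u]$, so $G\in L^1$ in view of \eqref{max} below. Thus Theorem \ref{one}(a) applies, with no positivity, proximality, density or non-arithmeticity assumption.

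For a process killed on leaving a cone, $v$ usually vanishes at the boundary. The next result, proved in Section \ref{sec:one}, shows that it is then enough to know the order of magnitude of $\PP_s(\Lambda_a)$.

\begin{proposition}\label{cone}
Let $v$ be any positive solution of \eqref{eigen}, and let $\pi$ be stationary with $\bE^\circ_\pi|\xi_1|<\infty$. Then the conclusion of Theorem \ref{one}(a) holds for $\pi$-almost every $s$ such that
\[
0<\liminf_{a\to\infty}a^{|\theta|}\PP_s(\Lambda_a)\le\limsup_{a\to\infty}a^{|\theta|}\PP_s(\Lambda_a)<\infty .
\]
\end{proposition}

\section{Cram\'er-type bounds and the proof of Theorem \ref{one}}\label{sec:one}

Replacing $\xi$ by $-\xi$ turns the third conditioning into the first, so from now on $\theta>0$. Write $\bar\xi=\sup_{t<\zeta}\xi_t$, $I=\int_0^\zeta\e^{\alpha\xi_t}\dd t$ and $T_y=\inf\{t:\xi_t>y\}$. Then $\Lambda_{\e^y}=\{R>y\}$, where $R=\bar\xi$ or $R=\alpha^{-1}\log I$. Define
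\[
H(y,s)=\bP_s(R>y),\qquad w(y,s)=\e^{\theta y}H(y,s)/v(s),\qquad y\in\RR .
\]
The letters $c,C$ denote positive constants that do not depend on $y$ or $s$. The following crude bounds replace the renewal theorem.

\begin{proposition}\label{bounds}
Under (A), $w$ is bounded. If also $G(\infty)=0$, then $w(y,s)\ge\e^{-Cm(y)}$ for all $y\ge0$ and $s\in S$.
\end{proposition}

We prove this after two lemmas. Under (A), $\bE_s[\e^{\theta\xi_t}]$ is bounded in $s$ and $t$. As $\chi(\theta/2)<0$, it follows that
\begin{equation}\label{decay}
\bE_s[\e^{\theta\xi_t/2}]+\bE^\circ_s[\e^{-\theta\xi_t/2}]\le C\e^{-ct}.
\end{equation}
Applying \eqref{esscher} at first passage times gives
\begin{equation}\label{max}
\bP_s(T_y\le t)\le C\e^{-\theta y}\,\bP^\circ_s(T_y\le t),\qquad \bP^\circ_s(\inf\nolimits_t\xi_t<-y)\le C\e^{-\theta y}.
\end{equation}
By \eqref{decay}, \eqref{max} and the Borel--Cantelli lemma, $\liminf\xi_t/t>0$ almost surely under $\bP^\circ_s$. This gives the path behaviour of $\PP^\circ$ claimed after (A).

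\begin{lemma}\label{occ}
Suppose that, for some $\gamma,z>0$, we have $\sup_s\bP_s(\bar\xi>y)\le C\e^{-\gamma y}$ for all $y\in\RR$ and $\sup_s\int_0^\infty\bE_s[\e^{z\xi_t}]\dd t<\infty$. Then there are finite constants $\epsilon_k\to0$ such that
\[
\bP_s(I>\e^{\alpha y},\ \bar\xi\le y-k)\le\epsilon_k\e^{-\gamma y},\qquad y\in\RR,\ s\in S,\ k=0,1,\dots
\]
\end{lemma}

\begin{proof}
Let $\ell_j$ be the time spent by $\xi$ in $(y-j-1,y-j]$. Stopping on entry to $(y-j-1,y-j+1)$ shows that, from any starting point, $\ell_j$ has mean at most
\[
\beta:=\sup_s\int_0^\infty\bP_s(\xi_t>-2)\dd t<\infty .
\]
By the Markov property its $i$-th moment is at most $i!\beta^i$ (Khas'minskii's lemma), so $\e^{\ell_j/(2\beta)}$ has mean at most $2$. Stopping at $T_{y-j-1}$, we get
\[
\bP_s(\ell_j>u)\le2C\e^{-\gamma(y-j-1)}\e^{-u/(2\beta)}.
\]
On the event in the statement, $\sum_{j\ge k}\e^{-\alpha j}\ell_j>1$. Hence $\ell_j>(1-\e^{-\alpha/2})\e^{\alpha j/2}$ for some $j\ge k$. Summing the last display over $j\ge k$ completes the proof.
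\end{proof}

\begin{lemma}\label{window}
Assume (A) and $G(\infty)=0$. There is $B>0$ such that, for all $y\ge0$ and $s\in S$,
\[
\bP^\circ_s\big(\xi_n\in(y,y+B]\text{ for some integer }n\ge0\big)\ge\e^{-Cm(y)} .
\]
\end{lemma}

\begin{proof}
Let $N=\min\{n:\xi_n\ge1\}$. By \eqref{decay}, $C_1:=\sup_s\bE^\circ_s[N]<\infty$. By the Markov property, the probability that one of the first $N$ unit-time increments exceeds $u$ is at most $C_1G(u)$. Choose $B\ge2$ with $C_1G(B-1)\le1/2$.

Let $p_k$ be the infimum of the probability in the statement over $s\in S$ and $y\in[-B,k)$. Then $p_0=1$. If $y\in[k,k+1)$ and none of the first $N$ increments exceeds $B+k-1$, then $y-\xi_N\in[-B,k)$. Therefore
\[
p_{k+1}\ge p_k\big(1-C_1G(B+k-1)\big)\ge p_k\,\e^{-2C_1G(k+1)} .
\]
Thus $p_k\ge\e^{-2C_1m(k)}$, and it remains to note that $m(y+1)\le2m(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
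The upper bound follows from \eqref{max} and Lemma \ref{occ} with $k=0$.

For the lower bound, use \eqref{max} and $G(\infty)=0$ to choose $b>0$ such that $\bP^\circ_s(\inf_{t\le1}\xi_t>-b,\ \xi_1\le b)\ge1/2$ for all $s$. On this event $R>-b$, so \eqref{esscher} gives $\inf_sH(-b,s)>0$. Let $N$ be the first integer time at which $\xi$ lies in $(y+b,y+b+B]$. Then
\[
H(y,s)\ge c\,\bP_s(N<\infty)\ge c'\e^{-\theta y}\,\bP^\circ_s(N<\infty),
\]
and Lemma \ref{window} applies. Constant factors can be absorbed into the exponent because $m\ge1$.
\end{proof}

The rest of the argument uses three elementary facts. First, deleting an initial segment of the path can only decrease $R$. The Markov property therefore gives
\begin{equation}\label{super}
\bP_s(A,\,R>y)\ge\bE_s[H(y-\xi_t,\Theta_t);A],\qquad A\in\cG_t,
\end{equation}
and likewise at stopping times. Abbreviate $w=w(y,s)$ and $w'=w(y-\xi_n,\Theta_n)$. Then \eqref{super} says that $w\,\bP_s(A\mid R>y)\ge\bE^\circ_s[w';A]$ for $A\in\cG_n$. For two probability measures, the absolute value in the definition of $D_n$ may be dropped. Hence
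\begin{equation}\label{basic}
\bE^\circ_s[w']\le w,\qquad w\,D_n(s,\e^y)\le\bE^\circ_s[(w-w')^+].
\end{equation}

Second, $u-1-\log u\ge\frac12((1-u)^+)^2$ for $u>0$. So a positive integrable random variable $U$ satisfies the Pinsker-type inequality
\begin{equation}\label{pinsker}
\big({\rm E}[(1-U)^+]\big)^2\le2{\rm E}[U-1]+2{\rm E}[-\log U].
\end{equation}

Third, let $\Theta'$ and $\Theta''$ have the same law, let $\eta$ be any real random variable on the same space, and let $f$ be bounded and Borel. Then
\begin{equation}\label{flux}
\begin{split}
\int_0^Y{\rm E}\big[f(y,\Theta')-f(y-\eta,\Theta'')\big]\dd y
&={\rm E}\Big[\int_{Y-\eta}^Yf(y,\Theta'')\dd y-\int_{-\eta}^0f(y,\Theta'')\dd y\Big]\\
&\le(\sup f-\inf f)\,{\rm E}[|\eta|\wedge Y].
\end{split}
\end{equation}
For the equality, replace $\Theta'$ by $\Theta''$. For the inequality, note that each of the intervals $[0,Y]$ and $[-\eta,Y-\eta]$ has a part of length $|\eta|\wedge Y$ outside the other.

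\begin{proof}[Proof of Theorem \ref{one}]
Fix $Y\ge1$. Let $\varepsilon=\e^{-Cm(Y)}$ be the lower bound for $w$ on $[0,Y]\times S$ from Proposition \ref{bounds}. Set
\[
f=\log(w+\varepsilon),\qquad U=\frac{w'+\varepsilon}{w+\varepsilon}.
\]
On all of $\RR\times S$ we have $\sup f-\inf f\le C'm(Y)$. For $y\in[0,Y]$, \eqref{basic} gives $\bE^\circ_s[U]\le1$ and $D_n(s,\e^y)\le2\bE^\circ_s[(1-U)^+]$. By \eqref{pinsker},
\[
D_n(s,\e^y)^2\le8\,\bE^\circ_s\big[f(y,\Theta_0)-f(y-\xi_n,\Theta_n)\big].
\]
Integrate with respect to $\pi(\dd s)\dd y$ and apply \eqref{flux}. Since $\bE^\circ_\pi[|\xi_n|\wedge Y]\le n\,m(Y)$, we obtain \eqref{main}.

(a) Here $m$ is bounded. So, for $\pi$-almost every $s$, we have $\int_0^\infty D_n(s,\e^y)^2\dd y<\infty$ for all $n$. Choose $y_n$ so that $E_n=\{y\ge y_n:D_n(s,\e^y)>1/n\}$ has Lebesgue measure at most $2^{-n}$. As $D_n$ increases with $n$, every $D_n(s,\e^y)$ tends to $0$ as $y\to\infty$ outside $\bigcup_nE_n$.

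(b) By Fubini's theorem, \eqref{main} and Hardy's inequality,
\[
\int\pi(\dd s)\int_1^\infty D_n(s,\e^y)^2\frac{\dd y}y\le Cn\int_1^\infty\frac{m(Y)^2}{Y^2}\dd Y<\infty .
\]
Argue as in (a) with the measure $\dd y/y$. A set on which this measure is finite has density zero.

(c) Here $m(Y)^2=o(Y)$. The bounded non-negative function $y\mapsto\sum_n2^{-n}\int D_n(s,\e^y)^2\pi(\dd s)$ therefore has Ces\`aro limit $0$, and so tends to $0$ outside a set of density zero.
\end{proof}

\begin{proof}[Proof of \eqref{fixed1} and \eqref{fixed2}]
For $A\in\mathcal F_t$ we have $A\cap\{t<\sigma_n\}\in\cG_n$. In \eqref{fixed1}, $\PP^\circ_x(\sigma_n\le t)\to0$ as $n\to\infty$, which is enough. In \eqref{fixed2}, $m$ is bounded. By \eqref{esscher} and Proposition \ref{bounds}, for large $a$ the conditioned law of the path up to $\tau_{1/a}$ is at most $C$ times its law under $\PP^\circ_x$. The event $\{\sigma_n\le t<\tau_{1/a}\}$ thus has conditional probability at most $C\,\PP^\circ_x(\sigma_n\le t<\tau)$, which tends to $0$ as $n\to\infty$. Finally, $\tau_{1/a}\uparrow\tau$ under $\PP^\circ_x$.
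\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
The inequalities \eqref{basic} did not use any bound on $v$. Take $f=1-\e^{-w}$. Since $\e^x-1\ge x+\frac12(x^+)^2$, they give
\[
\bE^\circ_s\big[f(y,\Theta_0)-f(y-\xi_n,\Theta_n)\big]=\e^{-w}\,\bE^\circ_s[\e^{w-w'}-1]\ge\tfrac12\e^{-w}w^2D_n(s,\e^y)^2 .
\]
By \eqref{flux}, the integral of the right-hand side with respect to $\pi(\dd s)\dd y$, over $y\ge0$, is at most $n\bE^\circ_\pi|\xi_1|$. For the directions considered, $\liminf_{y\to\infty}\e^{-w}w^2>0$. Conclude as in part (a) above.
\end{proof}

\section{Irreducible modulators and the proof of Theorem \ref{two}}

Part (a) follows the usual renewal route, as in \cite{KRS}, with the smoothing device of Goldie \cite{Gol}. The lattice case of (b), and part (c), rest on Section \ref{sec:one}.

\begin{proof}[Proof of Theorem \ref{two}]
(a) By \eqref{basic} and scaling, it suffices to show that $w(y,s)\to c_0\in(0,\infty)$ for every $s$.

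Let $\pi$ be the invariant law of $(\Theta_{e_n})$. We have $\xi_t^+\le|\xi_{\lceil t\rceil}|+(\xi_{\lceil t\rceil}-\xi_t)^-$, so \eqref{max} and $G\in L^1$ give $\bE^\circ_s|\xi_t|\le C(1+t)$. By \eqref{decay} and Jensen's inequality, $\bE^\circ_s[\xi_t]\ge ct-C$. Hence $\mu:=\bE^\circ_\pi[\xi_{e_1}]=n^{-1}\bE^\circ_\pi[\xi_{e_n}]$ lies in $(0,\infty)$.

Let $Pf(y,s)=\bE^\circ_s[f(y-\xi_{e_1},\Theta_{e_1})]$ and $g=w-Pw$. Then $g\ge0$ by \eqref{super}. Applying \eqref{flux} on arbitrary intervals gives $\iint g\,\dd y\,\dd\pi<\infty$. Since $w(y,s)\le C\e^{\theta y/2}$, \eqref{decay} shows that $P^nw\to0$. Thus $w=\sum_{n\ge0}P^ng$.

For $\delta\in(0,1]$ write $\bar f(y,s)=\delta^{-1}\int_y^{y+\delta}f(u,s)\dd u$. Then $\bar w=\sum_nP^n\bar g$, the function $\bar g$ is continuous in $y$, and
\[
\sum_{k\in\mathbb Z}\sup_{k\le y<k+1}\bar g(y,s)\le\frac2\delta\int_\RR g(y,s)\dd y .
\]
By the theorem in the Appendix, $\bar w(y,s)\to c_0:=\mu^{-1}\iint g\,\dd y\,\dd\pi$ for $\pi$-almost every $s$. As $H$ decreases in $y$,
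\[
\e^{-\theta\delta}\bar w(y,s)\le w(y,s)\le\e^{\theta\delta}\bar w(y-\delta,s).
\]
So $w(y,s)\to c_0$ on a Borel set $S_0$ with $\pi(S_0)=1$, and $c_0>0$ by Proposition \ref{bounds}.

Now let $s$ be arbitrary. The first $e_n$ with $\Theta_{e_n}\in S_0$, call it $\rho$, is $\bP^\circ_s$-almost surely finite. Fix $t,\delta>0$, put $T=\rho\wedge t$, and choose $b\ge0$ with $t\e^{-\alpha b}\le1-\e^{-\alpha\delta}$. If $R>y$ and $T_{y-b}>t$, then the path after $T$ has $R>y-\delta$. By \eqref{super} and \eqref{max},
\[
\bE^\circ_s[w(y-\xi_T,\Theta_T)]\le w(y,s)\le\e^{\theta\delta}\bE^\circ_s[w(y-\delta-\xi_T,\Theta_T)]+C\e^{\theta b}\bP^\circ_s(T_{y-b}\le t).
\]
Let $y\to\infty$, then $t\to\infty$, then $\delta\to0$. Since $w$ is bounded, we get $w(y,s)\to c_0$.

\medskip
(b) By (a), only the arithmetic case remains. There are then $\lambda>0$ and $\gamma:S\to\RR$ such that $\xi_t-\gamma(\Theta_0)+\gamma(\Theta_t)\in\lambda\mathbb Z$ almost surely for almost every $t$. By right-continuity and \eqref{esscher}, this holds for all $t<\zeta$ under every $\bP_s$. So the MAP is a continuous-time Markov chain, and $\xi$ stays in a finite union of cosets of $\lambda\mathbb Z$. The holding rates depend only on $\Theta$; let $q$ be the largest. Let $E$ be the exceptional set of values of $y$ in Theorem \ref{one}(a), which applies to every $s$ because $\pi$ charges every point.

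If $R=\bar\xi$, the line splits into intervals, of lengths bounded below, on each of which the event $\{R>y\}$ does not depend on $y$. Since $E$ has finite measure, all but finitely many of them contain a point outside $E$. The claim follows.

Let $R=\alpha^{-1}\log I$. Given the sequence of states visited, $I$ is a sum of independent exponential variables. On $\{\bar\xi>y-k\}$ one of them has mean at least $\e^{\alpha(y-k)}/q$, so the conditional density of $I$ is at most $q\e^{-\alpha(y-k)}$. With \eqref{max} and Lemma \ref{occ}, this gives
\[
H(y,s)-H(y+\delta,s)\le\big(C\e^{(\alpha+\theta)k}(\e^{\alpha\delta}-1)+\epsilon_k\big)\e^{-\theta y}.
\]
Choose $\delta(y)\ge0$ with $\delta(y)\to0$ and $y+\delta(y)\notin E$. As $H(y,s)\ge c\e^{-\theta y}$, we get $H(y+\delta(y),s)/H(y,s)\to1$. The two conditioning events are nested, so the total variation distance between the two conditioned laws tends to $0$.

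\medskip
(c) Keep $\varepsilon$ and $f$ from the proof of Theorem \ref{one}, and fix $n$ and $u>\log b$. Let $\eta=\xi_n$ if $|\xi_n|\le u$, and $\eta=-\log b$ otherwise. The second case has probability at most $r:=nG(u/n)$. For $y\in[0,Y]$ put
\[
U=\frac{w(y-\eta,\Theta_n)+\varepsilon}{w(y,s)+\varepsilon}.
\]
In the second case $U\le C$, by the Harnack inequality. So \eqref{basic} gives $\bE^\circ_s[U]\le1+Cr$ and $D_n(s,\e^y)\le2\bE^\circ_s[(1-U)^+]+r$. By \eqref{pinsker} and \eqref{flux},
\[
\frac1Y\int_0^Y\!\!\int D_n(s,\e^y)^2\pi(\dd s)\dd y\le C\Big(r+r^2+\frac{u\,m(Y)}Y\Big).
\]
Since $m(Y)=o(Y)$, letting $Y\to\infty$ and then $u\to\infty$ shows that the left-hand side tends to $0$. Conclude as in Theorem \ref{one}(c).

If $S$ is finite and $\Theta$ is irreducible, then $\bP_s(\Theta_1=s',\ \xi_1\ge-\log b)\ge1/b$ for all $s,s'$ once $b$ is large. The Harnack inequality now follows from \eqref{super}.
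\end{proof}

\section{Entropy minimisers and the proof of Theorem \ref{three}}

In this section we assume (B), with $\theta>0$. Lemma \ref{occ} and the relations \eqref{super}, \eqref{pinsker} and \eqref{flux} remain available. Let $K(s,\cdot)=\bE_s[\e^{\theta\xi_1};\Theta_1\in\cdot\,]$. The next lemma is the part of the Donsker--Varadhan principle that we need. It provides a substitute for $v(s')/v(s)$.

\begin{lemma}\label{DVlemma}
There are a probability $\pi$ on $S$ and a Borel function $g\ge0$ such that $\Gamma(\dd s,\dd s')=g(s,s')\pi(\dd s)K(s,\dd s')$ has both marginals equal to $\pi$, $\log g\in L^1(\Gamma)$, and $\int\log g\,\dd\Gamma\le0$.
\end{lemma}

\begin{proof}
By submultiplicativity and $\chi(\theta)=0$, we have $\sup K^n1\ge1$. Choose $s_0$, depending on $n$, with $Z_n:=K^n1(s_0)\ge1/2$. Give $(s_1,\dots,s_n)$ the law $Z_n^{-1}K(s_0,\dd s_1)\cdots K(s_{n-1},\dd s_n)$. If $\pi_k$ is the law of $s_k$, then $(s_k,s_{k+1})$ has law $\Gamma_k=g_k\cdot(\pi_k\otimes K)$, where
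\[
g_k(s,s')=\frac{K^{n-k-1}1(s')}{K^{n-k}1(s)},\qquad\prod_{k<n}g_k(s_k,s_{k+1})=\frac1{Z_n}.
\]
For continuous $f$ on $S^2$ we have $f+1-\e^f/g_k\le\log g_k$. Summing along the path and taking expectations gives
\[
\frac1n\sum_{k<n}\Big(\int f\,\dd\Gamma_k+1-\int\e^f\dd(\pi_k\otimes K)\Big)\le\frac{\log2}n .
\]
Let $\Gamma$ be a weak limit point of $n^{-1}\sum_{k<n}\Gamma_k$. Its two marginals coincide; call them $\pi$. The function $s\mapsto\int\e^{f(s,s')}K(s,\dd s')$ is bounded and upper semicontinuous, so
\[
\int f\,\dd\Gamma\le\int\e^f\dd(\pi\otimes K)-1 .
\]
This extends to bounded Borel $f$. Taking large multiples of indicators shows that $\Gamma$ has a density $g$ with respect to $\pi\otimes K$. The negative part of $\log g$ is $\Gamma$-integrable because $\int g^{-1}\dd\Gamma<\infty$. Now take $f=(-j)\vee(\log g\wedge j)$ and let $j\to\infty$.
\end{proof}

Put $L_n=\prod_{k=1}^ng(\Theta_{k-1},\Theta_k)$. For $\pi$-almost every $s$, the formula $\bQ_s=L_n\e^{\theta\xi_n}\bP_s$ on $\cG_n$, $n\ge1$, defines a law on unkilled paths. Under $\bQ_\pi$, the unit-time segments of the path, with $\xi$ recentred, form a stationary sequence. We write $\bQ[\,\cdot\,]$ for expectations.

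\begin{lemma}\label{rate}
We have $\bQ_\pi[|\xi_n|]<\infty$ and $\bQ_\pi[\log L_n]=0$, and $\xi_t/t$ has a positive finite limit $\bQ_\pi$-almost surely. Moreover, $y^{-1}\log H(y,s)\to-\theta$ for $\pi$-almost every $s$.
\end{lemma}

\begin{proof}
Let $O=\sup_{t\le1}|\xi_t|$. The strong Markov property gives $\bE_s[\e^{\theta\xi_1};\inf_{t\le1}\xi_t<-u]\le C\e^{-\theta u}$. Together with (B), this shows that $\sup_s\bE_s[\e^{\theta\xi_1+\delta O}]<\infty$ for small $\delta>0$. Since $\delta O\le\log L_1+\e^{\delta O}/L_1$, we get $\bQ_\pi[O]<\infty$.

By Birkhoff's theorem, $\xi_t/t\to\mu$ and $n^{-1}\log L_n\to\lambda$ for finite random variables $\mu$ and $\lambda$, with $\bQ_\pi[\lambda]=\int\log g\,\dd\Gamma\le0$. Moreover,
\[
\bQ_\pi[\e^{(z-\theta)\xi_n}/L_n]\le\sup_s\bE_s[\e^{z\xi_n}],
\]
so the Borel--Cantelli lemma gives $(z-\theta)\mu-\lambda\le\chi(z)$ almost surely. Taking $z=\theta$ gives $\lambda\ge0$, hence $\lambda=0$. Taking $z=\theta/2$ then gives $\mu>0$.

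Let $N$ be the first integer with $\inf_{N-1\le t\le N}\xi_t>y$. If $N<\zeta$, then $R>y$. Hence $H(y,s)\ge\bQ_s[\e^{-\theta\xi_N}/L_N]$. Almost surely $\xi_N/y\to1$ and $y^{-1}\log L_N\to0$, which proves the lower bound.

For $\gamma\in[\theta/2,\theta)$, convexity gives $\chi(\gamma)<0$. Therefore
\[
\bP_s(\bar\xi>y)\le\e^{-\gamma y}\sum_{n\ge0}\bE_s\Big[\sup_{n\le t\le n+1}\e^{\gamma\xi_t}\Big]\le C_\gamma\e^{-\gamma y}.
\]
Lemma \ref{occ} extends this bound to $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
\emph{Convergence.} For now, let $D_n$ denote the distance to $\bQ_s$. Put $\varepsilon=\e^{-2\theta Y}$, $f=\log(H+\varepsilon)$ and, for $y\in[0,Y]$,
\[
U_y=\frac{H(y-\xi_n,\Theta_n)+\varepsilon}{(H(y,\Theta_0)+\varepsilon)\,L_n\e^{\theta\xi_n}} .
\]
By \eqref{super}, $\bQ_s[U_y]\le1$ and $\bP_s(A\mid R>y)\ge\bQ_s[U_y;A]-\varepsilon/H(Y,s)$ for $A\in\cG_n$. So \eqref{pinsker} gives
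\[
D_n(s,\e^y)\le\big(2\bQ_s[-\log U_y]\big)^{1/2}+1\wedge\frac{\varepsilon}{H(Y,s)} .
\]
By Lemma \ref{rate}, the last term tends to $0$ for $\pi$-almost every $s$ as $Y\to\infty$. By the same lemma and \eqref{flux},
\[
\frac1Y\int_0^Y\bQ_\pi[-\log U_y]\dd y=\bQ_\pi\Big[\theta\xi_n+\frac1Y\int_{Y-\xi_n}^Yf(y,\Theta_n)\dd y-\frac1Y\int_{-\xi_n}^0f(y,\Theta_n)\dd y\Big].
\]
The expression in brackets is bounded by $C|\xi_n|$. By Lemma \ref{rate}, its second term tends to $-\theta\xi_n$ and its third term tends to $0$. Hence
\begin{equation}\label{cesaro}
\frac1Y\int_0^Y\!\!\int D_n(s,\e^y)\pi(\dd s)\dd y\to0\qquad\text{for every }n .
\end{equation}
As before, this gives convergence in $\pi$-mean outside a set of density zero.

\emph{The Markov property.} So far $\bQ$ is only known to be Markov at integer times. Write $\|\cdot\|_n$ for the total variation distance on $\cG_n$. Let $\bP^y_s=\bP_s(\cdot\mid\bar\xi>y)$, taken to be the law of the path killed at once if the event is null. Given $Y_k\ge2^k$, let $S^\circ$ be the set of $s$ for which some law $\bP^\circ_s$, carried by unkilled paths with $\liminf\xi_t/t>0$, satisfies
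\begin{equation}\label{Scirc}
\sum_k\frac1{Y_k}\int_0^{Y_k}\|\bP^y_s-\bP^\circ_s\|_n\,\dd y<\infty\qquad\text{for all }n .
\end{equation}
Such a law is the limit on each $\cG_n$ of $Y_k^{-1}\int_0^{Y_k}\bP^y_s\dd y$. So it is unique, and $S^\circ$ and $s\mapsto\bP^\circ_s$ are Borel. By \eqref{cesaro}, we may choose $(Y_k)$ so that $s\in S^\circ$ and $\bP^\circ_s=\bQ_s$ for $\pi$-almost every $s$.

Let $s\in S^\circ$, and let $T$ be a stopping time bounded by an integer $j$. Let $\kappa$ be the conditional law of $(\xi_{T+\cdot}-\xi_T,\Theta_{T+\cdot})$ given $\cG_T$ under $\bP^\circ_s$. Under $\bP^y_s$, on $\{T<T_y\}$, the corresponding conditional law is $\bP^{y-\xi_T}_{\Theta_T}$. The mean distance between conditional laws is at most twice the distance between joint laws, so
\[
\bE^\circ_s\big[\|\bP^{y-\xi_T}_{\Theta_T}-\kappa\|_n;\,T<T_y\big]\le2\|\bP^y_s-\bP^\circ_s\|_{j+n}.
\]
Average over $y\in[0,Y_k]$ and sum over $k$. The random series on the left is then almost surely finite. Removing the indicator and the shift by $\xi_T$ changes its $k$-th term by at most $2\sup_{t\le j}|\xi_t|/Y_k$, which is summable. So $\kappa$ satisfies \eqref{Scirc} at the point $\Theta_T$. In other words, $\Theta_T\in S^\circ$ and $\kappa=\bP^\circ_{\Theta_T}$ almost surely.

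This is the strong Markov property, and by the optional section theorem $\Theta$ never leaves $S^\circ$. Thus $\bP^\circ$ is a MAP, and its Lamperti--Kiu transform has the stated path behaviour because $\liminf\xi_t/t>0$.

\emph{An example that is not a homogeneous Doob transform.} Let $S$ be the circle and let $\beta$ be the angle of an irrational rotation. Put $\phi(s)=\sum_{k\ge1}2^{-k}\cos(n_ks)$, where the positive integers $n_k$ satisfy $n_{k+1}\ge3n_k$ and $|\e^{\mathrm in_k\beta}-1|\le4^{-k}$. At unit rate, let the MAP attempt a jump from $(r,s)$ to $(r+1,s+\beta)$. The attempt succeeds with probability $\e^{-1-\phi(s)}$, and otherwise the process is killed.

The Birkhoff sums $\phi_n$ of $\phi$ are uniformly $o(n)$, so $\chi(z)=\e^{z-1}-1$ and (B) holds with $\theta=1$. The conditioned process is the same motion without killing, and $\pi$ is uniform. If it were the Doob transform by $|x|^\gamma v(x/|x|)$, we would have
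\[
1-\gamma+\phi(s)=\log v(s+\beta)-\log v(s)\qquad\text{for almost every }s .
\]
Then $(1-\gamma)n+\phi_n$ would be tight under $\pi$, forcing $\gamma=1$. But the Fourier coefficients of $\phi_n$ show that $\sup_n\|\phi_n\|_2=\infty$. Lacunary series satisfy $\|\phi_n\|_4\le C\|\phi_n\|_2$ \cite[Chapter V]{Zyg}, so the Paley--Zygmund inequality rules out tightness.
\end{proof}

\section{Counterexamples and the proof of Theorem \ref{sharp}}

The three examples share one construction. Take a chain on a standard Borel space, driven by i.i.d.\ inputs from a countable alphabet. On input $\iota$, the state moves from $z$ to $z\iota$, and $\xi$ increases by $\Delta(z,\iota)\in[1,d_\iota]$, where $d_\iota<\infty$. Performing these steps at unit rate defines $\bP^\circ$. To define $\bP$, let each step kill the process with probability $1-\e^{-\Delta}$. Then (A) holds with $\theta=1$, $v\equiv1$ and $\chi(1/2)\le\e^{-1/2}-1$. If $O_y=\xi_{T_y}-y$ and $A$ depends only on the first input, then
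\begin{equation}\label{first}
\bP_s(A\mid\bar\xi>y)=\frac{\bE^\circ_s[\e^{-O_y};A]}{\bE^\circ_s[\e^{-O_y}]},\qquad y\ge0 .
\end{equation}
In our examples the first input can be read from the next state, and the step times are independent of $\bar\xi$. So $D_1(s,\e^y)$ is at least $1-\e^{-1}$ times the absolute difference between \eqref{first} and $\bP^\circ_s(A)$.

Such a chain can be made Feller on a compact subset of the circle. Choose a Borel injection $\psi$ into $\mathcal C=\{0,1\}^{\mathbb N}$ such that $\Delta(z,\iota)=\Delta_\iota(\psi(z))$ for continuous maps $\Delta_\iota:\mathcal C\to[1,d_\iota]$; it suffices to include the binary digits of the increments among the coordinates. Identify $z$ with $(\psi(zu))_u$, where $u$ ranges over finite words. This is a point of a countable power of $\mathcal C$, which is homeomorphic to a compact subset of the circle. The transitions $(x_u)_u\mapsto(x_{\iota u})_u$ and the increments $\Delta_\iota(x_\emptyset)$ are continuous on the whole of this space.

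\begin{proof}[Proof of Theorem \ref{sharp}]
(a) The inputs are fair bits $\omega_i$. The state after $n$ steps is $((l_{n+i})_{i\ge0},(\omega_{n-i})_{i\ge0})$. Under $\pi$, the past bits are fair, and the $l_i$ are i.i.d.\ positive integers with ${\rm P}(l_i\ge n)=1/n$, all independent. The position after $n$ steps is $2n+g_n-g_0$, where
\[
g_n=\sum_{j=1}^{l_n}2^{-j}\omega_{n-l_n+j}\in[0,1).
\]
The increments lie in $(1,3)$, so $G\in L^1$.

For $\pi$-almost every initial state, $l_n\ge n$ infinitely often. For such $n$, the bit $\omega_1$ is the most significant digit of $g_n$ not fixed by the initial state. Let $y_n$ be the largest possible position after $n$ steps when $\omega_1=0$. If $\omega_1=1$, then $y_n$ is passed at step $n$ and $O_{y_n}\le1/2$. If $\omega_1=0$, it is passed at step $n+1$ and $O_{y_n}>1$. By \eqref{first},
\[
\bP_s(\omega_1=1\mid\bar\xi>y_n)\ge(1+\e^{-1/2})^{-1}>0.6,
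\]
whereas $\bP^\circ_s(\omega_1=1)=1/2$.

\medskip
(b) Take three states. From $0$, the chain moves to $1$ or $2$ with equal probability, with increment $1$. Each state $i\in\{1,2\}$ is absorbing, with increments $i$. By \eqref{first}, the conditional probability of moving from $0$ to $1$ is $1/2$ if $\lfloor y\rfloor$ is even, and $\e/(1+\e)$ if it is odd.

\medskip
(c) The idea is that a level can hardly be reached without a huge overshoot, unless a rare event switches off the large jumps. We make the probability of that event depend on the first input.

\emph{Construction.} Put $Y_0=1$, $n_k=2^{k+3}Y_{k-1}$ and $Y_k=4n_k^2$. The inputs $(\kappa_i,\omega_i,V_i)$, $i\in\mathbb Z$, have independent components. The \emph{mark} $\kappa_i$ equals $k\ge1$ with probability $1/n_k$, and $0$ otherwise. The bit $\omega_i$ is fair, and the integer $V_i$ satisfies ${\rm P}(V_i\ge j)=2^{-j}$ for $j\ge0$. The state is the sequence of all past inputs, and $\pi$ is the product law.

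Let $a^k_i=\inf\{j\ge0:\kappa_{i-j}=k\}$. Call $i$ a \emph{$k$-success} if
\[
a^k_i=n_k\quad\text{and}\quad V_i\ge\omega_{i-n_k+1}+\dots+\omega_i .
\]
A mark $\kappa_i=k\ge1$ is \emph{suppressed} if there is a $j$-success in $[i-Y_j,i-1]$ for some $j\ge k$, or if $a^j_i>jn_j$ for some $j>k$. The increment at step $i$ is $2Y_{\kappa_i}$ if $\kappa_i\ge1$ is not suppressed, and $1$ otherwise. From any state, an increment exceeds $u\ge1$ with probability at most $\sum_{k:2Y_k>u}1/n_k\le Cu^{-1/2}$. The number of steps in unit time is Poisson, so $G(u)=O(u^{-1/2})$.

\emph{Good scales.} Let $B_j$ be the event that there is a $j$-success in $[-Y_j,0]$, or $a^j_0>jn_j-Y_{j-1}$, or $|a^j_0-n_j|\le Y_{j-1}$. Then
\[
\pi(B_j)\le(Y_j+1)(3/4)^{n_j}+\e^{-(j-1)}+(2Y_{j-1}+1)/n_j,
\]
which is summable. The event $\{a^k_0\le n_k/2\}$ has probability at least $1-\e^{-1/2}>1/3$, so by Kolmogorov's zero--one law it occurs for infinitely many $k$. Call $k$ \emph{good} for the initial state if $a^k_0\le n_k/2$ and no $B_j$ with $j\ge k$ occurs. Almost every state has infinitely many good $k$, and every large $k$ is good with $\pi$-probability at least $1/3$.

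Fix a good $k$ and $y\in[Y_k/2,Y_k)$. The level $y$ is passed at some step $N\le Y_k$. During the first $Y_k$ steps, marks greater than $k$ are never suppressed, and a mark $k$ is suppressed only after a $k$-success at a positive time.

\emph{The main contribution.} Put $l=n_k-a^k_0$. Let $F$ be the event that steps $1,\dots,l$ carry no mark $\ge k$ and that $l$ is a $k$-success. Write $r=\sum_{j\ge k}1/n_j\le2/n_k$, and let $b\le a_0^k$ be the sum of the last $a^k_0$ bits of the initial state. Then
\[
\bP^\circ_s(F\mid\omega_1)=2^{-\omega_1}\rho,\qquad\rho:=(1-r)^l\,2^{-b}(3/4)^{l-1}\ge\e^{-4}2^{-n_k}.
\]
On $F$, the position after $l$ steps is at most $2Y_{k-1}n_k<y$. Given $F$ and $\omega_1$, with probability at least $1-2^{-k-3}$ there is no mark greater than $k$ up to step $Y_k$. In that case all increments from step $l+1$ to step $Y_k$ equal $1$, and $O_y=\lfloor y\rfloor+1-y$.

\emph{The remainder.} Suppose that $F$ fails. If there is a mark $\ge k$ by step $N$, the first such mark is not suppressed, and $O_y>Y_k$. If there is none, the increments up to step $N$ are at most $2Y_{k-1}$, and they equal $1$ after step $kn_k$. Then
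\[
N>y-2Y_{k-1}kn_k\ge n_k^2,
\]
so the first $n_k^2$ steps carry no mark $k$. This has probability at most $\e^{-n_k}$, independently of $\omega_1$. Hence $\bE^\circ_s[\e^{-O_y};F^c\mid\omega_1]\le\e^{-Y_k}+\e^{-n_k}=o(\rho)$.

Combining the two estimates,
\[
\bE^\circ_s[\e^{-O_y}\mid\omega_1]=(1+o(1))\,2^{-\omega_1}\rho\,\e^{-(\lfloor y\rfloor+1-y)}\qquad(k\to\infty),
\]
uniformly in $y\in[Y_k/2,Y_k)$ and in the states for which $k$ is good. By \eqref{first}, the conditional probability of $\{\omega_1=1\}$ is $1/3+o(1)$ instead of $1/2$. A set of density zero cannot contain infinitely many of the intervals $[Y_k/2,Y_k)$, so both assertions follow.
\end{proof}

\section*{Appendix: The Markov renewal theorem}

Let $(\Xi_n,J_n)_{n\ge0}$ be a discrete-time Markov additive process on $\RR\times S$ with $\Xi_0=0$. Suppose that $J$ is aperiodic and Harris recurrent, with invariant probability $\pi$. The process is called \emph{arithmetic} if there are $\lambda>0$ and a Borel function $\gamma$ such that $\Xi_1-\gamma(J_0)+\gamma(J_1)\in\lambda\mathbb Z$ almost surely under ${\rm P}_\pi$. The following result is taken from Alsmeyer \cite{Als}; see also \cite[Section 4]{AM}.

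\begin{MRT}
Suppose that $(\Xi,J)$ is non-arithmetic and $\mu={\rm E}_\pi[\Xi_1]\in(0,\infty)$. Let $g\ge0$ be Borel and continuous in $y$, with $\int\sum_{k\in\mathbb Z}\sup_{k\le y<k+1}g(y,s)\,\pi(\dd s)<\infty$. Then, for $\pi$-almost every $s$,
\[
\lim_{y\to\infty}{\rm E}_s\Big[\sum_{n\ge0}g(y-\Xi_n,J_n)\Big]=\frac1\mu\int_S\int_\RR g(u,s')\,\dd u\,\pi(\dd s').
\]
\end{MRT}

\end{document}
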